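\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}

\begin{document}

\title{On the speed of pulled fronts with a cutoff in time dependent media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a pulled front with a cutoff $\epsilon$ whose growth rate is an arbitrary measurable function of time between two positive constants. We bound its position from both sides by a variational principle in which the cutoff appears as a total variation penalty proportional to $|\ln\epsilon|$. For stationary ergodic media we deduce that the Brunet--Derrida shift is asymptotically the smallest possible one, and we give a necessary and sufficient condition for it to be attained. In renewal media with heavy tails the shift is $\Gamma|\ln\epsilon|^{1-\nu}$, $1<\nu<3$, with $\Gamma$ explicit.
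\end{abstract}

\keywords{reaction-diffusion equations, cutoff, random media, variational principles, taut string}
\maketitle

\section{Introduction}

A population or a chemical reaction that invades an unstable medium does so through a front. The standard description of this process is the equation
\[
u_t=u_{xx}+f(u),\qquad f(0)=f(1)=0 .
\]
If $f'(0)=1$ and $0<f(u)\le u$ on $(0,1)$, steep initial data travel with speed $2$ \cite{Fisher,KPP,AW}. These fronts are called pulled, and they are very sensitive to the region where $u$ is small. Brunet and Derrida \cite{BD97} represented a finite population by switching off the reaction below a level $\epsilon$. With $L=|\ln\epsilon|$, they found
\begin{equation}
c\approx 2-\frac{\pi^2}{L^2}.
\label{BD}
\end{equation}
Benguria and Depassier \cite{BeDe} derived from a variational principle a rigorous lower bound with these two leading terms. Dumortier, Popovi\'c and Kaper \cite{DPK} proved (\ref{BD}) with an error $O(L^{-3})$, and Benguria, Depassier and Loss \cite{BDL} gave matching upper and lower bounds. The next coefficient was computed by matched asymptotics in \cite{TNT}, and steady shear flows are studied in \cite{NT}.

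All these works rest on a traveling wave, which is no longer available when the growth rate changes with time. We shall study
\begin{equation}
u_t=u_{xx}+a(t)f(u)\,\Theta(u/\epsilon),\qquad u(0,x)={\bf 1}_{x<0},
\label{eq}
\end{equation}
where $\Theta$ is the cutoff. Without a cutoff, the speed in a stationary ergodic medium of mean $\bar a$ is $c^*=2\sqrt{\bar a}$ \cite{NR,SaS}. Fronts with an ignition threshold in such media were constructed in \cite{SS}. To our knowledge, the dependence of their speed on the threshold has not been determined.

The closest result concerns particles. Legrand and Maillard \cite{LM} treat $N$-particle branching Brownian motion with a smooth variance $\sigma^2(t/T)$ and $\ln N\ll T$. They obtain the Brunet--Derrida term when $\ln N\ll T^{1/3}$, and a term $\ln N\int(\sigma')_+$ when $\ln N\gg T^{1/3}$. The latter is the analogue of the first order expansion in $w$ of (\ref{vp}) below. It is also known that a survival threshold leads to a constrained control problem \cite{MBPS}, and that independent temporal disorder modifies the constants in barrier problems for branching random walks \cite{MM,LH}.

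Our aim is to find the effect of the cutoff with no assumption on the regularity or the time scales of $a$. For $w>0$ let
\begin{equation}
S_w(T)=\min_{q}\left\{\int_0^T\Big(\frac1q+a\,q\Big)dt+\frac w2\int_0^T|dq|\right\},
\label{vp}
\end{equation}
where $q$ ranges over positive functions of bounded variation. We show that the position of the front satisfies
\begin{equation}
|X(T)-S_L(T)|\le K\big(L+T L^{-2/3}\big)
\label{unif}
\end{equation}
for all $T$, with $K$ independent of the way in which $a$ varies. This follows from sharper bounds, which for $a\equiv1$ reduce to (\ref{BD}) with the error $O(L^{-3})$.

For stationary ergodic $a$, let $\tau_w$ be the infimum of the lengths of the time intervals $I\ni 0$ with $|\int_I(a-\bar a)|\ge w$. We prove that
\begin{equation}
c_\epsilon=c^*-\frac{\pi^2\sqrt{\bar a}+o(1)}{L^2}
\quad\Longleftrightarrow\quad
\lim_{w\to\infty}\E\big[(w^2/\tau_w)^2\big]=0 .
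\label{iff}
\end{equation}
When this condition fails the front is slower. We determine the order of the shift in general, and its exact leading term in a family of media which realizes every power $L^{-\beta}$ with $0<\beta<2$.

\section{A variational principle for time dependent media}

We first fix the hypotheses. The function $a$ is measurable, with $0<a_-\le a\le a_+$, and we write $\lambda_\pm=\sqrt{a_\pm}$ and $A(t)=\int_0^ta$. The reaction term is Lipschitz on $[0,1]$, positive on $(0,1)$, vanishes at $1$, and satisfies
\[
u-K_0u^{1+\alpha}\le f(u)\le u\qquad\text{for some }K_0>0,\ 0<\alpha\le1 .
\]
The cutoff is a measurable function with $0\le\Theta\le1$, equal to $0$ on $[0,1]$ and to $1$ on $(M,\infty)$, for some $M\ge1$. The step cutoff is the case $M=1$.

Our bounds apply to every mild solution of (\ref{eq}) with values in $[0,1]$, so uniqueness plays no role. We denote by $X(T)$ any point where $u(T,\cdot)=1/2$. The letter $K$ stands for constants depending only on $a_\pm$, $f$ and $M$, and $\epsilon$ is small in terms of the same data.

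The meaning of (\ref{vp}) is as follows. A front with tail $e^{-x/q}$ advances at the rate $1/q+aq$. With a cutoff this tail has length $Lq$, and the last term accounts for the changes of that length.

We need the dual form of (\ref{vp}). Call a Lipschitz function $h$ on $[0,T]$ admissible for the width $w$ if
\[
h(0)=0,\qquad h(T)=A(T),\qquad |h-A|\le w/2 .
\]
The admissible function with the least value of $\int h'^2$ is the \emph{taut string}. Its relation to total variation penalties is well known in statistics and image processing \cite{MvG,Gr}, and its energy along a Brownian path is studied in \cite{LS}. Appendix A proves the version used here.

\begin{lemma}\label{string}
The taut string $h$ satisfies $a_-\le h'\le a_+$. It minimizes $\int G(h')$ among admissible functions, for every convex $G$ with Lipschitz derivative. The minimum in (\ref{vp}) is attained at $q=1/\sqrt{h'}$, and
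\begin{equation}
S_w(T)=2\int_0^T\sqrt{h'}\,dt .
\label{dual}
\end{equation}
\end{lemma}

Being a minimum of nondecreasing affine functions of $w$, $S_w$ is nondecreasing and concave in $w$. Write $S_w(s,t)$ for the same quantity on $[s,t]$. Restricting and joining minimizers gives
\begin{equation}
0\le S_w(t_1,t_3)-S_w(t_1,t_2)-S_w(t_2,t_3)\le \frac{w}{2\lambda_-},\qquad t_1<t_2<t_3 .
\label{add}
\end{equation}

Suppose now that $a$ is stationary and ergodic, and put $\lambda_0=\sqrt{\bar a}$. By (\ref{add}) and the subadditive ergodic theorem, $S_w(T)/T$ has a nonrandom almost sure limit. We denote this limit by $c^*-E(w)$. Let
\[
G(y)=(\sqrt y-\lambda_0)^2/\lambda_0\quad\text{on }[a_-,a_+],
\]
continued outside this interval by its tangent lines. Then $0\le G(y)\le K(y-\bar a)^2$ everywhere, and $G(y)\ge(y-\bar a)^2/K$ on $[a_-,a_+]$. By (\ref{dual}),
\begin{equation}
\int_0^TG(h')\,dt=\lambda_0T+\frac{A(T)}{\lambda_0}-S_w(T),\qquad
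E(w)=\lim_{T\to\infty}\frac1T\int_0^TG(h')\,dt .
\label{E}
\end{equation}
Thus $E$ is nonnegative and nonincreasing. Admissible functions bound it from above, and trial functions $q$ bound it from below.

The size of $E$ can be read directly from the medium. Set
\[
R(w)=\E\big[(w/\tau_w)^2\big],
\]
with $\tau_w=\infty$ if there is no interval of the required kind. The following estimate is proved in Appendix B.

\begin{lemma}\label{ER}
For all $w>0$, $\ K^{-1}E(4w)\le R(w)\le K E(w/2)$.
\end{lemma}

\section{The speed of the front with a cutoff}

The basic result is a pair of bounds valid in every medium and at every time. We draw their consequences here and leave their proof for Section IV.

\begin{theorem}\label{main}
There is a constant $K_*=K_*(a_\pm,f,M)$ with the following properties. With $W=L+K_*$,
\begin{equation}
X(T)\le\Big(1-\frac{\pi^2}{2W^2}\Big)S_W(T)+KL .
\label{up}
\end{equation}
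If $\ell\ge K_*$, $w=L-\ell-K_*>0$, $\Lambda\in[\lambda_-,\lambda_+]$, and $h$ is the taut string of width $w$ on $[0,T]$, then
\begin{equation}
X(T)\ge2\int_0^T\min\Big\{\Lambda,\ \sqrt{h'-\pi^2\Lambda^2/\ell^2}\Big\}\,dt-KL .
\label{low}
\end{equation}
\end{theorem}

Taking $\Lambda=\lambda_+$ in (\ref{low}) gives
\begin{equation}
X(T)\ge S_w(T)-KT/\ell^2-KL .
\label{crude}
\end{equation}
The function $S_w(T)$ is concave in $w$ and lies between $0$ and $2\lambda_+T$. Its slope for $w\ge L/2$ is therefore at most $4\lambda_+T/L$. Choosing $\ell=L^{1/3}$ in (\ref{crude}) and using (\ref{up}), we obtain (\ref{unif}).

As an illustration, let $a$ equal $a_+$ and $a_-$ on alternate halves of a period $P$. If $P>4L/(a_+-a_-)$, the string of width $L$ runs from wall to wall with slopes $a_\pm\mp2L/P$, apart from the ends of $[0,T]$. The speed is then
\[
\sqrt{a_+-2L/P}+\sqrt{a_-+2L/P}+O(L^{-2/3}),
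\]
uniformly in $P$. Seasons of length comparable to $|\ln\epsilon|$ already change the speed by an amount of order one.

For the rest of this section $a$ is stationary and ergodic. We let $c_\epsilon$ stand for either of $\liminf X(T)/T$ and $\limsup X(T)/T$. Every statement holds almost surely for both.

\begin{theorem}\label{erg}
With $W$, $\ell$ and $w$ as in Theorem \ref{main},
\begin{align}
c^*-c_\epsilon&\ge\frac{\pi^2\sqrt{\bar a}}{W^2}+\Big(1-\frac{\pi^2}{2W^2}\Big)E(W),
\label{D1}\\
c^*-c_\epsilon&\le\frac{\pi^2\sqrt{\bar a}}{\ell^2}+E(w)+\frac K{\ell^2}\min\Big\{1,\ \ell\sqrt{E(w)}+\ell^{-2}\Big\}.
\label{D2}
\end{align}
\end{theorem}

To obtain (\ref{D1}), divide (\ref{up}) by $T$ and let $T\to\infty$. In the same way (\ref{crude}) gives (\ref{D2}) with the minimum replaced by $1$. It remains to treat the case $\ell\sqrt{E(w)}\le1$.

Put $\mu=\sqrt{h'}$. For $0<s\le1$ take $\Lambda=\min\{\lambda_+,\lambda_0+s\}$ and $k=\pi\Lambda/\ell$. Since $(\mu-\Lambda)_+\le(\mu-\lambda_0)^2/4s$,
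\[
2\min\{\Lambda,\sqrt{\mu^2-k^2}\}\ge2\mu-\frac{k^2}{\mu}-Kk^4-\frac{(\mu-\lambda_0)^2}{2s}.
\]
Moreover $k^2/\mu\le(\pi^2\lambda_0+Ks+K|\mu-\lambda_0|)/\ell^2$. The time averages of $2\mu$ and $(\mu-\lambda_0)^2$ tend to $c^*-E(w)$ and $\lambda_0E(w)$. Hence (\ref{low}) and the Schwarz inequality yield
\[
c^*-c_\epsilon\le E(w)+\frac{\pi^2\lambda_0}{\ell^2}+K\Big(\frac{E(w)}s+\frac{s+\sqrt{E(w)}}{\ell^2}+\frac1{\ell^4}\Big).
\]
The choice $s=\ell\sqrt{E(w)}$, or $s\to0$ if $E(w)=0$, proves (\ref{D2}).

Theorem \ref{erg} has the following consequences.

\medskip\noindent
i) {\bf The Brunet--Derrida shift is the smallest possible.} By (\ref{D1}), in every medium
\[
c_\epsilon\le c^*-\pi^2\sqrt{\bar a}/L^2+K/L^3 .
\]
If $A(t)-\bar at$ is bounded by a nonrandom constant, as in periodic media, then $E(w)=0$ for some fixed $w$. In this case (\ref{D2}) gives $c_\epsilon=c^*-\pi^2\sqrt{\bar a}/L^2+O(L^{-3})$. For $a\equiv1$ this contains the asymptotic bound of \cite{BeDe} and the error estimate of \cite{DPK}.

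\medskip\noindent
ii) {\bf The order of the shift.} Take $w=L/2$ in (\ref{D2}), use $W\le2L$ in (\ref{D1}), and apply Lemma \ref{ER}. The result is
\begin{equation}
K^{-1}\big(L^{-2}+R(4L)\big)\le c^*-c_\epsilon\le K\big(L^{-2}+R(L/8)\big).
\label{order}
\end{equation}
In particular, the shift is of order $L^{-2}$ if and only if $\E[(w^2/\tau_w)^2]$ stays bounded as $w\to\infty$.

\medskip\noindent
iii) {\bf The criterion (\ref{iff}).} By Lemma \ref{ER}, the right side of (\ref{iff}) is equivalent to $w^2E(w)\to0$. If the left side holds, (\ref{D1}) forces $W^2E(W)\to0$. Conversely, suppose that $w^2E(w)\to0$, and take $w=\theta L$ in (\ref{D2}) with $0<\theta<1$. Then
\[
\limsup_{\epsilon\to0}L^2(c^*-c_\epsilon)\le\pi^2\sqrt{\bar a}/(1-\theta)^2 .
\]
Letting $\theta\to0$ and using i) completes the proof.

For instance, the formula fails whenever $(A(t)-\bar at)/\sqrt t$ does not tend to zero in probability. Indeed, on the event $|A(t)-\bar at|\ge s\sqrt t$ we have $w^2/\tau_w\ge s^2$ for $w=s\sqrt t$.

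\medskip\noindent
iv) {\bf Anomalous exponents.} If $E(w)\sim\Gamma w^{-\beta}$ with $\Gamma>0$ and $0<\beta<2$, then
\[
c^*-c_\epsilon\sim\Gamma L^{-\beta}.
\]
This follows from (\ref{D1}) and from (\ref{D2}) with $\ell=\theta L$, on letting $\epsilon\to0$ and then $\theta\to0$.

\medskip
All these exponents occur in a simple model. Let $a$ equal $b_i$ on the $i$-th interval of a stationary renewal process. The values $b_i\in[a_-,a_+]$ are independent copies of a nonconstant variable $b$, so that $\bar a=\E b$. The lengths $D_i\ge1$ are independent of the values and have mean $m$.

\begin{theorem}\label{ren}
If $\Pp(D>t)\sim\kappa t^{-\nu}$ with $\kappa>0$ and $1<\nu<3$, then
\begin{equation}
c^*-c_\epsilon\sim\frac{\Gamma}{|\ln\epsilon|^{\nu-1}},\qquad
\Gamma=\frac{\kappa}{2m(\nu-1)}\ \E\left|\int_{\bar a}^{b}\frac{|b-y|^{\nu}}{y^{3/2}}\,dy\right| .
\label{Gamma}
\end{equation}
\end{theorem}

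By iv) it suffices to show that $E(w)\sim\Gamma w^{1-\nu}$, which is done in Appendix B. For $2<\nu<3$ the medium has integrable correlations and obeys the central limit theorem. These properties therefore do not guarantee even the order $L^{-2}$.

\section{The trial functions}

We now prove Theorem \ref{main}. The reaction term $f(u)\Theta(u/\epsilon)$ lies between the Lipschitz functions
\[
g_-(u)=f(u)\min\{1,(u/M\epsilon-1)_+\},\qquad g_+(u)=f(u)\min\{1,(2u/\epsilon-1)_+\}.
\]
By comparison, $u_-\le u\le u_+$, where $u_\pm$ solve (\ref{eq}) with reaction terms $a(t)g_\pm$. The functions $u_\pm$ are nonincreasing in $x$, with limits $1$ and $0$. For $t>0$ they belong locally to the parabolic Sobolev spaces $W^{1,2}_p$ for all finite $p$, so they are $C^1$ in $x$. Differential inequalities are understood almost everywhere.

\subsection{The lower bound}

In this subsection $u=u_-$ and $\delta=2M\epsilon$, so that $g_-=f$ on $[\delta,1]$. We build a subsolution in a moving interval. Because its velocity is only measurable, the usual exponential factor must be replaced by the solution of an auxiliary linear problem. This is a differential version of the classical bound for Brownian motion in a shifted tube by the Cameron--Martin formula and Jensen's inequality.

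\medskip\noindent
{\it The profile.} Let $k=\pi\Lambda/\ell$, with $K_*$ so large that $k^2\le a_-/2$. Put $\gamma=\alpha\lambda_-/2$ and $V(z)=e^{-\gamma z}$, and solve
\[
\varphi''=(V-k^2)\varphi,\qquad\varphi(0)=0,\quad\varphi'(0)=1 .
\]
The Pr\"ufer angle, defined by $\varphi'/\varphi=k\cot\vartheta$ and $\vartheta(0)=0$, obeys $\vartheta'=k-(V/k)\sin^2\vartheta$. Thus $0\le\vartheta\le kz$, and then $\vartheta\ge kz-k\int_0^\infty z^2V\,dz$. It follows that $\varphi'$ has a first zero $r$, with
\begin{equation}
2\Lambda r\le\ell+4\lambda_+/\gamma^3 .
\label{r}
\end{equation}
On $[0,r]$ we have $\varphi''\le V\varphi$, and Gronwall's inequality gives $\varphi(z)\le e^{1/\gamma^2}z$.

For $|y|\le r$ set $z=r-|y|$ and $\psi(y)=\varphi(z)$. This function is even, $C^2$, and decreasing on $[0,r]$. It vanishes at $\pm r$ and satisfies $-\psi''=(k^2-V)\psi$, where from now on $V=V(z)$.

\medskip\noindent
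{\it The moving frame.} Define
\[
\lambda=\min\{\Lambda,\sqrt{h'-k^2}\},\qquad Y(t)=-r-1-\frac1{\lambda_-}+2\int_0^t\lambda,\qquad y=x-Y(t).
\]
Let $\Phi(t,y)$ be the $W^{1,2}_p$ solution of
\[
\Phi_t=\Phi_{yy}+(k^2-V)\Phi-2\lambda(t)\psi',\qquad\Phi(0,y)=\Phi(t,\pm r)=0 .
\]
By uniqueness $\Phi$ is odd in $y$. On $(0,r)$ the source lies between $0$ and $-2\Lambda\psi'$, and $\Lambda y\psi$ is a stationary solution for the source $-2\Lambda\psi'$. The maximum principle gives $0\le\Phi\le\Lambda y\psi$ there. Consequently $\chi=\Phi/\psi$ satisfies
\begin{equation}
\chi_t=\chi_{yy}+2\frac{\psi'}\psi(\chi_y-\lambda),\qquad|\chi|\le\Lambda|y| .
\label{chi}
\end{equation}

\medskip\noindent
{\it The subsolution.} For a small constant $\eta>0$ put
\[
U(t,x)=e^{B(t)-\chi(t,y)}\psi(y),\qquad B=\ln\eta-\Lambda r-\frac w2+A-h .
\]
Using (\ref{chi}), then $B'=a-h'$ and $\lambda^2+k^2\le h'$, we find
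\begin{equation}
\frac{U_t-U_{xx}}U=B'+\lambda^2-(\chi_y-\lambda)^2+k^2-V\le a-V .
\label{U}
\end{equation}
Since $|A-h|\le w/2$, we also have
\begin{equation}
\eta\,e^{-2\Lambda r-w}\varphi(z)\le U\le\eta\,e^{-\Lambda z}\varphi(z)\le K\eta\,e^{-\lambda_-z/2}.
\label{Ub}
\end{equation}
Fix $\eta$, depending only on $a_\pm$ and $f$, so that $U\le1/2$ and $2^{1+\alpha}a_+K_0U^\alpha\le V$.

Where $U\le\delta$ we have $f(\delta+U)\ge(\delta+U)/2\ge U$, because $\epsilon$ is small. Where $U\ge\delta$ we have $f(\delta+U)\ge U-K_0(2U)^{1+\alpha}$. In both cases $af(\delta+U)\ge(a-V)U$. By (\ref{U}), $\delta+U$ is a subsolution in $|y|<r$.

Finally $\ell+w=L-K_*$. So (\ref{r}) and (\ref{Ub}) show that, for $K_*$ large enough,
\begin{equation}
U\ge5\lambda_+\delta\,\varphi(z).
\label{slope}
\end{equation}

\medskip\noindent
{\it Matching at the cutoff.} We claim that $u(t,Y(t)+r)>\delta$ on $[0,T]$. This holds for small $t$. Suppose that it first fails at $t_0$.

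Up to time $t_0$ we have $u\ge\delta$ at $y=\pm r$, by monotonicity. Hence $u\ge\delta+U$ for $|y|\le r$. Since $Y'\le2\lambda_+$, the function $\delta(2e^{-2\lambda_+(y-r)}-1)$ is a subsolution of the heat equation. It lies below $u$ on the parabolic boundary of the strip between $y=r$ and its zero, and therefore throughout that strip.

At $t=t_0$, $y=r$, both lower bounds equal $u=\delta$. The first one and (\ref{slope}) give $u_x\le-5\lambda_+\delta$. The second gives $u_x\ge-4\lambda_+\delta$. This contradiction proves the claim.

\medskip\noindent
{\it The level $1/2$.} Let $\kappa_0=a_-\inf_{0<u\le3/4}f(u)/u>0$, and put
\[
\rho=\pi/\sqrt{2\kappa_0},\qquad t_*=(2/\kappa_0)\ln(3/4\delta)\le KL .
\]
Suppose $T\ge t_*$, and set $t_1=T-t_*$ and $x_*=Y(t_1)+r-\rho$. As $Y$ is nondecreasing, $u\ge\delta$ on $[t_1,T]\times[x_*-\rho,x_*+\rho]$. On this rectangle
\[
\delta e^{\kappa_0(t-t_1)/2}\cos\big(\pi(x-x_*)/2\rho\big)
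\]
is a subsolution for the reaction term $af$. Hence $u(T,x_*)\ge3/4$, and $X(T)\ge x_*\ge2\int_0^T\lambda-KL$. If $T<t_*$, the same bound follows from $X(T)\ge0$, which holds by comparison with the heat equation. This proves (\ref{low}).

\subsection{The upper bound}

Now $u=u_+$ and $\delta=\epsilon/2$, so that $g_+(u)\le u{\bf 1}_{u>\delta}$. We estimate an exponentially weighted $L^2$ norm. For a constant medium, such weights underlie the variational bounds of \cite{BeDe,BDL}. Here the exponent of the weight is a trial function of time.

Let $\lambda:[0,T]\to[\lambda_-,\lambda_+]$ be any Lipschitz function. Put $k=\pi/W$ and $\gamma=\lambda_-/2$, and define
\[
Y(t)=\int_0^t\Big[(1-k^2)\lambda+\frac a\lambda+W\frac{(\lambda')_+}{\lambda^2}\Big]ds,\qquad
Z=Y+\frac W\lambda,\qquad\xi=\lambda(x-Y).
\]
For small $\epsilon$ we have $Z'\ge2\gamma+W(\lambda')_-/\lambda^2$ and $\gamma W\ge\lambda_+$. The weight is
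\[
\omega=e^{\xi}\quad\text{for }x\le Z,\qquad\omega=e^{W+\gamma(x-Z)}\quad\text{for }x\ge Z .
\]
Set $v=\omega u$ and $N(t)=\int v^2dx$. The Gaussian decay of $u$ as $x\to+\infty$ makes $N$ finite and justifies the identity
\begin{equation}
\frac12N'=-\int v_x^2\,dx+\int Jv^2dx,\qquad
J=\frac{\omega_t}\omega+\frac{\omega_x^2}{\omega^2}+a\frac{g_+(u)}u .
\label{N}
\end{equation}

We work on a time interval $[0,t_0]$ on which $u(t,Z(t))\le\delta$. For $x<Z$ we have $\xi<W$ and $\omega_t/\omega=\lambda'\xi/\lambda-\lambda Y'$, so
\[
J\le k^2\lambda^2-a{\bf 1}_{u\le\delta}-(\lambda')_-\,\xi/\lambda .
\]
For $x>Z$ there is no reaction, and $J=-\gamma Z'+\gamma^2\le-\gamma^2-(\lambda')_-/\lambda$. In both regions,
\begin{equation}
J\le k^2\lambda^2-\gamma^2{\bf 1}_{u\le\delta}-\frac{(\lambda')_-}\lambda\min\{\xi,1\}.
\label{J}
\end{equation}

\medskip\noindent
{\it A Poincar\'e inequality.} We show that
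\begin{equation}
\int\big(v_x^2-k^2\lambda^2v^2+\gamma^2{\bf 1}_{u\le\delta}\,v^2\big)dx\ge0 .
\label{P}
\end{equation}
Let $L_1=\ln(1/\delta)$. Choose $x_1\le Z$ with $u(x_1)=\delta$, and put $x_0=x_1-L_1/\lambda$. Then $v_1:=v(x_1)=\omega(x_0)$. We split the line at $x_0$ and $x_1$.

For $x\le x_0$ we have $v\le\omega=v_1e^{\lambda(x-x_0)}$. This part contributes at least $-k^2\lambda v_1^2/2\ge-\gamma v_1^2/4$. It also shows that $v(x_0)\le v_1$.

For $x\ge x_1$ we have $u\le\delta$. Since $k^2\lambda^2\le3\gamma^2/4$, this part contributes at least $\int_{x_1}^\infty(v_x^2+\gamma^2v^2/4)\ge\gamma v_1^2/2$.

On $[x_0,x_1]$ let $\phi=\cos k\lambda\big(x-(x_0+x_1)/2\big)$, which is positive because $L_1<W$. Expanding $\int(v_x-v\phi'/\phi)^2\ge0$ gives
\[
\int_{x_0}^{x_1}(v_x^2-k^2\lambda^2v^2)\,dx\ge-k\lambda\tan\Big(\frac{\pi L_1}{2W}\Big)\big(v(x_0)^2+v_1^2\big)\ge-\frac{4\lambda\,v_1^2}{W-L_1}.
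\]
This is at least $-\gamma v_1^2/4$ when $W-L_1=K_*-\ln2\ge16\lambda_+/\gamma$. Adding the three parts proves (\ref{P}).

\medskip\noindent
{\it Closing the estimate.} By (\ref{N}), (\ref{J}), (\ref{P}) and $u\le1$,
\[
\frac12N'\le\frac{(\lambda')_-}\lambda\Big(\int_{\xi<1}(1-\xi)e^{2\xi}dx-N\Big)\le\frac{(\lambda')_-}\lambda\Big(\frac2{\lambda_-}-N\Big).
\]
Since $N(0)=1/(2\lambda(0))$, it follows that $N\le2/\lambda_-$ on $[0,t_0]$. Monotonicity of $u$ gives $N\ge u(t,x)^2e^{2\xi}/(2\lambda)$ for $x\le Z$. Therefore
\begin{equation}
u(t,x)\le2\sqrt{\lambda_+/\lambda_-}\;e^{-\xi}\qquad\text{for }x\le Z(t).
\label{pt}
\end{equation}
For $K_*$ large this implies $u(t,Z)\le\delta/2$. As $u(t,Z(t))$ is continuous and vanishes at $t=0$, it never reaches $\delta$. Hence (\ref{pt}) holds up to time $T$, and $X(T)\le Y(T)+K$.

With $q=1/\lambda$ we have $\int(\lambda')_+/\lambda^2=\int(q')_-\le\frac12\int|q'|+K$. Thus
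\[
X(T)\le\int_0^T\Big(\frac1q+aq\Big)dt+\frac W2\int_0^T|q'|\,dt-k^2\int_0^T\frac{dt}q+KL .
\]
Apply this to mollifications of the minimizer of (\ref{vp}) for the width $W$, extended by constants outside $[0,T]$. They take values in $[1/\lambda_+,1/\lambda_-]$, converge in $L^1$, and have no larger variation. By (\ref{dual}), $\int dt/q\to S_W(T)/2$. This proves (\ref{up}).

\section{Conclusion}

In a time dependent medium a cutoff slows a pulled front in two ways. It confines the leading edge to a length of order $L$, which produces the Brunet--Derrida term. It also limits to $L$ the excess of integrated growth that the edge can store for later use, which produces the term $E(L)$. Theorem \ref{erg} bounds the shift from both sides by the sum of the two, and gives the leading term when the first dominates or when the second dominates and follows a power law. A diffusion coefficient $d(t)$ between positive constants is covered by the change of time $t\mapsto\int_0^td$.

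When $E(w)$ is exactly of order $w^{-2}$, our bounds give the order of the shift and show that its constant exceeds $\pi^2\sqrt{\bar a}$, but they do not identify that constant. Media that vary in space are not treated here.

\appendix

\section{}

We prove Lemma \ref{string}. Let $h$ be the unique minimizer of $\int h'^2$ among $H^1$ functions satisfying the constraints. Downward variations show that $h$ is convex on every interval where $h>A-w/2$. Upward variations show that it is concave on every interval where $h<A+w/2$. Finitely many such intervals cover $[0,T]$, so $h'$ has bounded variation. It can increase only on the upper wall $h=A+w/2$, and decrease only on the lower wall.

Suppose that $h'(t_0)>a_+$ at a point of continuity of $h'$. To the right of $t_0$, as long as $h'>a_+$, the difference $h-A$ increases strictly. Then $h$ stays off the lower wall and its slope cannot decrease. So $h'\ge h'(t_0)$ up to $T$. To the left of $t_0$, $h$ stays off the upper wall and is concave, so again $h'\ge h'(t_0)$. This contradicts $h=A$ at both ends. The bound $h'\ge a_-$ is proved in the same way.

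If $\tilde h$ is admissible and $G$ is convex with Lipschitz derivative, then
\[
\int G(\tilde h')-\int G(h')\ge\int G'(h')(\tilde h-h)'=-\int(\tilde h-h)\,d\,[G'(h')]\ge0 .
\]
The last step holds because $\tilde h\le h$ on the upper wall and $\tilde h\ge h$ on the lower wall.

For every positive $q$ of bounded variation,
\[
2\int\sqrt{h'}\le\int\Big(\frac1q+h'q\Big)=\int\Big(\frac1q+aq\Big)-\int(h-A)\,dq\le\int\Big(\frac1q+aq\Big)+\frac w2\int|dq| .
\]
For $q=1/\sqrt{h'}$ the first inequality is an equality. So is the second, since this $q$ increases only on the lower wall and decreases only on the upper wall. This proves (\ref{dual}).

\section{}

This appendix contains the estimates of $E(w)$. We write $\tilde A(t)=A(t)-\bar at$.

\bigskip\noindent
i) {\bf Proof of Lemma \ref{ER}.} Let $\tau_w(t)$ be defined as $\tau_w$, with intervals containing $t$. The stationary process $(w/\tau_w(t))^2$ is bounded, and its time average is $R(w)$.

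Let $t_0=0$, and let $t_{j+1}$ be the first time after $t_j$ at which $|\tilde A-\tilde A(t_j)|=w$. Interpolate $A$ linearly between the points $t_j<T$ and $T$. The resulting function $\tilde h$ is admissible for the width $4w$. On each complete piece,
\[
|\tilde h'-\bar a|=w/(t_{j+1}-t_j)\le w/\tau_w(t).
\]
The last piece, of length $d$, contributes at most $\min\{w^2/d,Kd\}\le Kw$ to $\int(\tilde h'-\bar a)^2$. Lemma \ref{string} and (\ref{E}) give $E(4w)\le KR(w)$.

Conversely, let $h$ be the taut string of width $w/2$ on $[0,T]$. If $I\subset[0,T]$ and $|\int_I(a-\bar a)|\ge w$, then $|\int_I(h'-\bar a)|\ge w/2$. Fix $P>0$. At every $t\in[P,T-P]$ with $\tau_w(t)<P$, the uncentered Hardy--Littlewood maximal function of $(h'-\bar a){\bf 1}_{[0,T]}$ is therefore at least $w/(2\tau_w(t))$. The $L^2$ maximal inequality yields
\[
\int_P^{T-P}\frac{w^2}{\tau_w(t)^2}{\bf 1}_{\tau_w(t)<P}\,dt\le K\int_0^T(h'-\bar a)^2dt\le K\int_0^TG(h')\,dt .
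\]
Divide by $T$, let $T\to\infty$, and then let $P\to\infty$. This gives $R(w)\le KE(w/2)$.

\bigskip\noindent
ii) {\bf The renewal medium: lower bound for $E$.} By (\ref{add}) we may assume that a renewal occurs at time $0$. For an interval with value $b$ and length $D$ define
\[
x=\operatorname{sgn}(b-\bar a)\min\{w,|b-\bar a|D\},\qquad y=b-x/D,\qquad Q_w(b,D)=D\,G(y).
\]
Use in (\ref{vp}) the trial function equal to $q_i=y_i^{-1/2}$ on the $i$-th interval. Its variation is at most $2\sum|q_i-1/\lambda_0|$. Either $y=\bar a$, or $x=\pm w$ has the sign of $y-\bar a$. In both cases, with $q=y^{-1/2}$,
\[
D\Big(\lambda_0+\frac b{\lambda_0}-\frac1q-bq\Big)-w\Big|q-\frac1{\lambda_0}\Big|=Q_w(b,D).
\]
By (\ref{E}) and the law of large numbers, $E(w)\ge\E Q_w/m$.

Since $G(\bar a)=G'(\bar a)=0$ and $G''(y)=y^{-3/2}/2$, Taylor's formula gives
\[
Q_w(b,D)=\frac12\left|\int_{\bar a}^b\big(D|b-y|-w\big)_+\,y^{-3/2}dy\right| .
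\]
Now $\E(D-t)_+\sim\kappa t^{1-\nu}/(\nu-1)$, and $t=w/|b-y|$ tends to infinity uniformly in $b$ and $y$. Hence
\begin{equation}
\E Q_w/m\sim\Gamma w^{1-\nu},
\label{Q}
\end{equation}
with $\Gamma$ as in (\ref{Gamma}).

\bigskip\noindent
iii) {\bf The renewal medium: upper bound for $E$.} In this part constants may also depend on the law of $D$ and on the parameters $\eta,s,\theta$ below. Fix $0<\eta<1/2$. Since $1<\nu<3$, we can fix $s$ with
\[
\max\{1,\nu-1\}<s<(1+\nu)/2 .
\]
Group the intervals in blocks of $n=\lceil w^s\rceil$. On each block we construct an admissible function $\tilde h$, and we call $\int G(\tilde h')$ its cost. Joining the blocks, Lemma \ref{string} and the law of large numbers give $E(w)\le\E[\text{cost}]/(nm)$.

Call an interval long if $D_i>\theta w$. This has probability $p=O(w^{-\nu})$, and $\E[D;D>\theta w]=O(w^{1-\nu})$. The variables
\[
\zeta_i=(b_i-\bar a)D_i{\bf 1}_{D_i\le\theta w}
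\]
are independent and centered. They are bounded by $a_+\theta w$ and have variance $\sigma^2=O(w^{(2-\nu)_+}\ln w)$.

Let $F$ be the event $\max_{j\le n}|\zeta_1+\dots+\zeta_j|>\eta w/2$. The maximal form of Bennett's inequality \cite{Fr} gives
\[
\Pp(F)\le2\Big(\frac{2e\,n\sigma^2}{a_+\theta\eta\,w^2}\Big)^{\eta/(2a_+\theta)} .
\]
By the choice of $s$, $n\sigma^2/w^2$ is bounded by a negative power of $w$ whose exponent does not depend on $\theta$. We fix $\theta$ so small that $\Pp(F)=O(w^{-4})$. The same bound holds conditionally on the length of any one long interval, since its $\zeta_i$ vanishes.

Outside $F$, the function $A$ stays within $\eta w$ of its chord on every run of intervals that are not long. We distinguish three cases.

(a) $F$ does not occur and no interval is long. Let $\tilde h$ be the chord of $A$. Since $D_i\ge1$, the cost is at most $K(\sum\zeta_i)^2/n$. The expected contribution is at most $K\sigma^2$.

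(b) $F$ does not occur and exactly one interval is long, with index $1<j<n$. Define $x_j$ as in ii), for the width $w_1=(1-2\eta)w$. Let $\tilde h$ consist of three segments, with $\tilde h-A=x_j/2$ at the beginning of the long interval and $-x_j/2$ at its end. Then $|\tilde h-A|\le w_1/2+\eta w=w/2$. The cost is at most
\[
Q_{w_1}(b_j,D_j)+Kw^2\Big(\frac1{j-1}+\frac1{n-j}\Big).
\]
The expected contribution is at most $n\,\E Q_{w_1}+Kp\,w^2\ln n$.

(c) In the remaining cases $F$ occurs, or two intervals are long, or the first or last interval is long. Take $\tilde h=A$, at a cost of at most $K\sum D_i$. For each $i$, separate the case in which the $i$-th interval is long and use the independence of the others. The expected contribution is at most
\[
K\big(n\,(n^2p^2+p)+(n^2p+1)\,w^{1-\nu}+n\,w^{-3}\big).
\]

After division by $n$, the terms other than $\E Q_{w_1}$ are of orders
\[
w^{(2-\nu)_+-s}\ln w,\quad w^{2-\nu-s}\ln w,\quad w^{2s-2\nu},\quad w^{-\nu},\quad w^{s+1-2\nu},\quad w^{1-\nu-s},\quad w^{-3}.
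\]
Each is $o(w^{1-\nu})$ by the choice of $s$. With (\ref{Q}) we obtain
\[
\limsup_{w\to\infty}w^{\nu-1}E(w)\le\Gamma(1-2\eta)^{1-\nu}.
\]
Letting $\eta\to0$ and recalling ii), we conclude that $E(w)\sim\Gamma w^{1-\nu}$. This completes the proof of Theorem \ref{ren}.

\end{document}
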